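# The Price of Timing in Online Resource Allocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** **Problem definition:** Jobs from an unknown distribution must be assigned on arrival, and costs depend on the whole trajectory of cumulative consumption, as they do under hourly targets or scheduled restocks. When only final consumption matters, the minimax regret over $T$ arrivals is of order $\sqrt T$. We ask what replaces this rate when timing matters. **Methodology/results:** For i.i.d. arrivals and convex costs, we determine the minimax regret up to universal constants as a function of the schedule on which consumption is penalized. The $\sqrt T$ rate fails. It becomes $T^{3/5}$ when a fixed total penalty weight is spread evenly over time, and $T^{2/3}$ for the worst schedule. A single scheduled restock already forces $T^{2/3}$ in online linear programming. We then prove that one historical sample path restores $\tilde O(\sqrt T)$ regret, even with nonstationary dependent arrivals, nonconvex costs and state-dependent options. **Managerial implications:** Early checkpoints are expensive for a system that is still learning its demand. Smoothing the penalties reduces this expense, and one day of history essentially removes it.

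## 1. Introduction

A policy that does not know the arrival distribution makes its least informed decisions first. In classical online allocation this is harmless. Only total consumption matters, so a unit misallocated early can be offset later, and regret is of order $\sqrt T$. Many systems lack this property, because trucks leave, stock is delivered and work is audited on a schedule. Some early decisions then cannot be offset, and making them well requires an estimate of demand over the entire horizon.

Hssaine, Topaloglu and van Ryzin (2024), HTvR below, introduced a model of such systems. They divide the horizon into a constant number $K$ of equal epochs and penalize cumulative consumption at the end of each. Their algorithm uses the current arrival as a *proxy* for future arrivals and has regret $O(K^{5/2}\sqrt T)$. They ask for the optimal dependence on $K$, and whether proxies remain useful when arrival types are nonstationary.

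Behind these questions lies a more basic one: does the $\sqrt T$ rate survive once timing matters? We show that it does not, find the rate that replaces it, and show how to get it back.

### 1.1. Main Contributions

Let $Z_r$ be the cumulative consumption vector after $r$ arrivals. The deviation cost is a known convex function of $(Z_1,\dots,Z_T)$ whose sensitivity to $Z_r$ is at most $L_r$. We call $L=(L_1,\dots,L_T)$ the *schedule*. Our main result (Theorem 1) is that the minimax regret is, up to universal constants,

$$\Gamma(L)=\min_{1\le w\le T}\Big\{\sum_{r<w}rL_r+\frac1{\sqrt w}\sum_{r\le T}rL_r\Big\}.$$

The first term is the cost of ignoring the timing of the first $w$ decisions. The second is the cost of planning the horizon from $w$ samples. Our upper bound, $3\Gamma(L)$, does not depend on the dimension, the number of types or the assignment costs. With total weight $\sum_rL_r=1$, the rates are as follows.

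| Deviation cost | Schedule | Minimax regret |
|---|---|---|
| Lipschitz | final period only | $\Theta(\sqrt T)$ (known) |
| Lipschitz | $K$ equal epochs | $\Theta(\min\{\sqrt{KT},T^{3/5}\})$ |
| Lipschitz | worst case | $\Theta(T^{2/3})$ |
| Smooth | $K$ equal epochs | $\tilde\Theta(\min\{K,T^{1/3}\})$ |

The last three rows are attained in the model of HTvR with two resources, once jobs may differ in size. This settles the dependence on $K$ for that model (Corollary 1). The $T^{2/3}$ rate is also the minimax regret of online linear programming with hard, scheduled supply (Corollary 2).

Our second result (Theorem 3) answers the question on nonstationarity. Given one historical sample path, re-solving with that path as the proxy has regret $\tilde O(\sqrt T)$. The type distribution may change arbitrarily from period to period, and arrivals may be dependent. The cost need not be convex, and the available options may depend on the state.

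**Paper organization.** Section 2 states the model and Section 3 gives the hard instances. Section 4 proves the main result, Section 5 treats nonstationary arrivals, and Section 6 concludes.

### 1.2. Related Literature

**Allocation with terminal objectives.** Devanur and Hayes (2009) learn prices once from an initial sample, and Agrawal et al. (2014) improve the rate by relearning them. Agrawal and Devanur (2015) and Balseiro et al. (2021) obtain $O(\sqrt T)$ regret for convex functions of total consumption. The rate is optimal (Arlotto and Gurvich 2019), and it becomes logarithmic under curvature conditions (Agrawal and Devanur 2015, Ma et al. 2022). Our results show that with time-varying supply, learning once is already optimal in the worst case.

**Allocation with time-varying constraints.** The closest work is HTvR, from which we take the idea of proxy assignments. Chen et al. (2026) study stochastic replenishment. Stradi et al. (2025) compare with benchmarks that follow a given spending plan. We know of no earlier superlogarithmic gap above $\sqrt T$ for these models with i.i.d., fully observed arrivals. Our first algorithm also uses regularized dual averaging (Xiao 2010) and online-to-batch conversion (Cesa-Bianchi et al. 2004).

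**Allocation with one historical sample.** Balseiro et al. (2023) obtain $\tilde O(\sqrt T)$ regret for one budget. Ghuge et al. (2025) handle many budgets, at a rate corresponding to $\tilde O(T^{5/6})$. Feng et al. (2026) and Xu et al. (2026) obtain faster rates under structural assumptions. These papers treat independent arrivals and convex packing constraints. Our second algorithm is related to random playout (Rakhlin et al. 2012), but it reuses a single sample. We control the resulting dependence by a dyadic summation in the style of Young (1936).

## 2. Problem Formulation

**Notation.** We write $[n]=\{1,\dots,n\}$ and $x^+=\max\{x,0\}$, and $\|\cdot\|$ is the Euclidean norm. The letter $C$ denotes a sufficiently large universal constant. Constants hidden in $O,\Omega,\Theta$ are universal unless stated otherwise, and a tilde hides logarithms. We assume $T\ge2$ and take all selections to be measurable.

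**Arrival process.** Types $j_1,\dots,j_T$ are i.i.d. from an unknown distribution on an arbitrary set. Type $j$ offers a nonempty compact *menu* $A(j)$ of pairs $(c,a)$. Here $c$ is a bounded assignment cost and $a\in\mathbb R^d$ is a consumption vector with $\|a\|\le1$.

**Deviation costs.** Choosing $(c_t,a_t)\in A(j_t)$ produces the trajectory $Z_r=\sum_{t\le r}a_t$, with $Z_0=0$. The total cost is $\sum_tc_t+F(Z)$, where $F:(\mathbb R^d)^T\to\mathbb R$ is known, convex, and satisfies

$$|F(Z)-F(Z')|\le\sum_rL_r\|Z_r-Z'_r\|.\tag{1}$$

Periods with $L_r>0$ are *checkpoints*. We put

$$W=\sum_rL_r,\qquad M=\sum_rrL_r,\qquad M_{<w}=\sum_{r<w}rL_r,$$

so that $\Gamma(L)=\min_w\{M_{<w}+M/\sqrt w\}$. Let $|X|^2=\sum_r(L_r/r)\|X_r\|^2$. We call $F$ *smooth* if it is differentiable and

$$F(X+V)\le F(X)+\langle\nabla F(X),V\rangle+\tfrac12|V|^2\quad\text{for all }X,V.$$

**Example 1 (Throughput targets).** A job is rejected or sent to one eligible resource among $m$, where it has a size in $(0,1]$. At the end $r$ of each of $K$ epochs, resource $i$ is charged $r\,g_{ri}(Z_{ri}/r)$. Each $g_{ri}$ is convex, nonnegative, $\ell$-Lipschitz, and zero at a target rate. This is the model of HTvR, who work with unit sizes and remark that their guarantee extends to variable sizes. Extending each $g_{ri}$ affinely beyond $[0,1]$, we obtain (1) with $L_r=\sqrt m\,\ell$ at each epoch end. If the derivatives are also $\ell$-Lipschitz, as for squared deviations, then $F$ is smooth.

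**Example 2 (Scheduled supply).** Each option earns a reward in $[0,1]$ and consumes a vector in $\{0,1\}^m$. Rejection is always possible. The constraints $Z_{ri}\le B_i(r)$ must hold exactly, where the cumulative supply $B_i(r)$ is known, integral and nondecreasing.

**Online control policy and offline benchmark.** A policy sees $j_t$ before choosing in period $t$, and it may randomize. Its regret $\mathrm{Reg}$ is its total cost minus $V^{\rm off}$, the least total cost achievable with all arrivals known in advance. The minimax regret of a class of instances is the smallest worst-case value of $\mathbb E[\mathrm{Reg}]$ over policies.

### 2.1. Discussion of Modeling Assumptions

**On transfer times.** Suppose a job sent to resource $i$ counts only after $\delta_i$ periods. The penalty at time $r$ then depends on $Z_{r-\delta_i,i}$. This only changes the schedule, so our results cover it.

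**On minimax regret.** Our hard instances depend on $T$, as is usual for minimax bounds. They do not contradict the fixed-instance analysis of HTvR. If the distribution were known, randomizing according to an optimal fluid solution would have regret at most $\sum_rL_r\sqrt r\le W\sqrt T$. Any excess over this is a cost of learning.

## 3. Challenges of Learning Under Time-Varying Constraints

The instances in this section share one arrival process. Fix $C\le s\le T/C$ and let $\epsilon=1/(20\sqrt s)$. A job is *flexible* with probability $1/2$, *dedicated* with probability $1/4\pm\epsilon$, and otherwise cannot be served. The sign defines two worlds, $+$ and $-$. Let $N$ be the number of flexible jobs in periods $t\le s/2$, and let $z\le N$ count those that the policy treats in some specified way.

**Lemma 1.** *Suppose that regret is at least $qz$ with probability $0.9$ in one world, and at least $q(N-z)$ with probability $0.9$ in the other. Then $\mathbb E[\mathrm{Reg}]\ge qs/64$ in one of the worlds.*

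*Proof.* The relative entropy between the two laws of one arrival is $2\epsilon\ln\frac{1+4\epsilon}{1-4\epsilon}\le20\epsilon^2$. By Pinsker's inequality, the two laws of $(N,z)$ are within $1/6$ in total variation.

With probability at least $0.9$ we have $N\ge s/8$, and then $z\ge s/16$ or $N-z\ge s/16$. Thus the probability of $z\ge s/16$ in the first world, plus that of $N-z\ge s/16$ in the second, is at least $0.9-1/6$. Intersecting with the two assumed events leaves at least $1/2$. Regret is nonnegative, so the two expected regrets sum to at least $qs/32$. ∎

For $\beta\in[0,1]$, let $Y_r$ be the number of dedicated jobs plus $\beta$ times the number of flexible jobs among the first $r$ arrivals. Put $B_r=(1/4+\beta/2)r$. By Kolmogorov's inequality, $\max_r|Y_r-\mathbb EY_r|>\epsilon T/4$ has probability at most $4/(\epsilon^2T)\le0.1$. So in world $\pm$, with probability at least $0.9$,

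$$\pm(Y_r-B_r)\ge\epsilon r/2\quad\text{for all }r\ge T/2.\tag{2}$$

### 3.1. Failure of the $\sqrt T$ Rate Under a Single Restock

**Proposition 1.** *In Example 2 with two resources and one restock, the minimax regret is $\Omega(T^{2/3})$.*

*Proof.* Let $s=\lfloor(T/80)^{2/3}\rfloor$, so that $\epsilon T/2\ge2s$. Resource 1 is empty through period $s$ and unlimited afterwards. Resource 2 has $\lfloor T/4\rfloor$ units. A flexible job earns $1/2$ on either resource, and a dedicated job earns $1$ on resource 2. Let $z$ count the accepted jobs among the $N$, and apply (2) with $\beta=0$.

In world $+$, dedicated jobs can fill resource 2. Each early flexible job that is accepted takes a unit worth $1$ and earns $1/2$, so regret is at least $z/2$. In world $-$, every flexible and dedicated job can be served, so regret is at least $(N-z)/2$. Lemma 1 completes the proof. ∎

### 3.2. Failure of the $\sqrt T$ Rate Under Evenly Spaced Epochs

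The previous instance concentrates its weight on one early date. With evenly spaced epochs, only a small share of the weight is early. A small job size makes that share decisive.

**Proposition 2.** *Consider Example 1 with two resources, three types and no assignment costs. The minimax regret is:*

(a) *$\Omega(\ell K\min\{\sqrt{KT},T^{3/5}\})$ for $K\ge C$ equal epochs;*

(b) *$\Omega(\ell K\min\{K,T^{1/3}\})$ for $K\ge C$ equal epochs, if the penalties must have $\ell$-Lipschitz derivatives;*

(c) *$\Omega(\ell T^{2/3})$ for two epochs of suitably chosen lengths, even with unit sizes.*

*Proof.* Let $s$ be the end of an epoch and put $\beta=\min\{1,\epsilon T/(4s)\}$. A flexible job has size $1$ on resource 1 or size $\beta$ on resource 2. A dedicated job has size $1$ on resource 2. Suppose that $K_1$ epochs end in $[s/2,s]$ and $K_2$ end in $[T/2,T]$.

At each of the former, charge $(q/K_1)(r-Z_{r1})$. At each of the latter, charge $\ell(B_r-Z_{r2})^+$ in cases (a) and (c), and $\ell((B_r-Z_{r2})^+)^2/(2r)$ in case (b). All other penalties vanish. Put $P=\ell K_2$ in cases (a) and (c), and $P=\epsilon\ell K_2/2$ in case (b). Take $q=\min\{\ell K_1,\beta P/2\}$. Let $z$ count the jobs among the $N$ that are sent to resource 1, and assume (2).

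In world $+$, we have $Y_r-\beta s\ge B_r$ for $r\ge T/2$. Send every flexible job in the first $s$ periods to resource 1, and every other servable job to resource 2. This minimizes the early penalties and incurs no late penalty. Regret is therefore at least $q(N-z)$.

In world $-$, compare with sending every servable job to resource 2. Suppose the policy sends $z'\ge z$ of the first $s$ jobs to resource 1. It saves at most $qz'$ in early penalties, and $Z_{r2}\le Y_r-\beta z'$ for $r\ge T/2$. By (2), each unit of additional shortage costs at least $P$ in total. Regret is therefore at least $(\beta P-q)z'\ge qz$.

Lemma 1 now gives the lower bound

$$\Omega\big(\min\{s\ell K_1,\ sP,\ PT/\sqrt s\}\big).$$

For equal epochs, $K_1\ge Ks/(2T)$ and $K_2\ge K/2$.

In (a) the bound is $\Omega(\ell K\min\{s^2/T,\,T/\sqrt s\})$. Let $s$ be the first epoch end at or after $T^{4/5}$.

In (b) it is $\Omega(\ell K\min\{s^2/T,\,\sqrt s,\,T/s\})$. Let $s$ be the first epoch end at or after $T^{2/3}$.

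In (c), end the first epoch at $s=\lfloor(T/80)^{2/3}\rfloor$. Then $\beta=1$ and $K_1=K_2=1$. ∎

## 4. Main Result

### 4.1. Algorithm Description

The algorithm learns during an initial window of $w$ periods. Each arrival in the window serves as a proxy for every period of the horizon, which yields one complete plan per arrival. The algorithm then executes the average of these plans. The obstacle is that the average is not known until the window has ended. We overcome it by letting each arrival in the window carry out a uniformly random early step of its own plan.

Write $\langle\mu,X\rangle=\sum_r\langle\mu_r,X_r\rangle$ and $F^*(\mu)=\sup_X\{\langle\mu,X\rangle-F(X)\}$. By (1), $F^*(\mu)<\infty$ requires $\|\mu_r\|\le L_r$ for all $r$. Let $|\mu|_*^2=\sum_{r:L_r>0}(r/L_r)\|\mu_r\|^2$. For every trajectory $X$ with increments in the unit ball, and every $\mu$ with $F^*(\mu)<\infty$,

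$$|X|^2\le M,\qquad|\mu|_*^2\le M.\tag{3}$$

The price for period $s$ is $\lambda_s(\mu)=\sum_{r\ge s}\mu_r$. The *response* of type $j$ to a price $\lambda$ minimizes $c+\langle\lambda,a\rangle$ over $A(j)$, with a fixed rule for ties.

> **Algorithm 1 (Averaged proxy assignments).** Input: window $w$ and parameter $\eta\ge0$.
>
> For $t=1,\dots,w$:
> 1. Let $\mu^t$ maximize $\phi_t(\mu)=\langle\mu,\sum_{u<t}X^u\rangle-tF^*(\mu)-\frac\eta2|\mu|_*^2$.
> 2. For each $s\in[T]$, let $(c^t_s,x^t_s)$ be the response of $j_t$ to $\lambda_s(\mu^t)$. Put $X^t_r=\sum_{s\le r}x^t_s$.
> 3. Draw $s$ uniformly from $[w]$ and implement $(c^t_s,x^t_s)$.
>
> For $t=w+1,\dots,T$: draw $u$ uniformly from $[w]$ and implement the response of $j_t$ to $\lambda_t(\mu^u)$.

In Example 1, step 1 splits into one-dimensional problems, and step 2 needs one response per epoch.

### 4.2. Performance Guarantee and Analysis

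**Theorem 1.** *For every schedule and every $w\in[T]$, Algorithm 1 with $\eta=\sqrt w$ satisfies*

$$\mathbb E[\mathrm{Reg}]\le2M_{<w}+3M/\sqrt w.$$

*With the best $w$, its regret is thus at most $3\Gamma(L)$. Conversely, for every schedule with no checkpoint in the first three periods, the minimax regret is $\Omega(\Gamma(L))$, already with $d=2$ and two types.*

Some condition on the first periods is necessary. If period 1 is the only checkpoint, regret is zero, because the arrival is seen before the decision.

**Theorem 2.** (a) *If $F$ is smooth, Algorithm 1 with $\eta=0$ satisfies $\mathbb E[\mathrm{Reg}]\le2M_{<w}+M(3+\ln w)/w$.*

(b) *Suppose that instead of (1) we have $|F(Z)-F(Z')|\le\max_r\|Z_r-Z_r'\|$. Then Algorithm 1 with $\eta=\sqrt w$ and $|\mu|_*^2=\sum_s\|\lambda_s(\mu)\|^2$ satisfies $\mathbb E[\mathrm{Reg}]\le2w+4T/\sqrt w$.*

#### 4.2.1. Proof outline

Define the average proxy plan by

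$$\hat X=\frac1w\sum_{t\le w}X^t,\qquad\hat c=\frac1w\sum_{t\le w}\sum_{s\le T}c^t_s.$$

Lemma 2 shows that this plan is nearly optimal. Lemma 3 shows that the implemented trajectory is an unbiased, low-variance copy of it from period $w$ on. Earlier checkpoints cost at most $2M_{<w}$. Lemma 4 gives the lower bound.

#### 4.2.2. Proof of Theorems 1 and 2

Define the dual function

$$D(\mu)=\sum_{s\le T}\mathbb E\min_{(c,a)\in A(j)}\{c+\langle\lambda_s(\mu),a\rangle\}-F^*(\mu).$$

It is upper semicontinuous and finite only on a bounded set, so it has a maximizer $\mu^*$. Let $D^*=D(\mu^*)$. Since $F(Z)\ge\sum_s\langle\lambda_s(\mu^*),a_s\rangle-F^*(\mu^*)$ for every trajectory, we have $D^*\le\mathbb E[V^{\rm off}]$.

Let $\sigma=1$ if $F$ is smooth and $\sigma=0$ otherwise. Then $F^*$ is $\sigma$-strongly convex with respect to $|\cdot|_*$.

**Lemma 2.** *We have $\mathbb E[\hat c+F(\hat X)]\le D^*+\varepsilon_w$, where $\varepsilon_w=\frac M{2w}\big(\eta+\sum_{t\le w}\frac1{\eta+\sigma t}\big)$.*

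*Proof.* Let $\Phi_t=\max_\mu\{\phi_t(\mu)+\langle\mu,X^t\rangle\}$ and $\Phi_0=0$. The function $\phi_t$ is $(\eta+\sigma t)$-strongly concave, and $\phi_t(\mu^t)\le\Phi_{t-1}-F^*(\mu^t)$. By (3),

$$\Phi_t\le\Phi_{t-1}+\langle\mu^t,X^t\rangle-F^*(\mu^t)+\frac M{2(\eta+\sigma t)}.$$

Evaluating at a subgradient of $F$ at $\hat X$ gives $\Phi_w\ge wF(\hat X)-\eta M/2$. Summing over $t$, we obtain

$$\hat c+F(\hat X)\le\frac1w\sum_{t\le w}\Big[\sum_sc^t_s+\langle\mu^t,X^t\rangle-F^*(\mu^t)\Big]+\varepsilon_w.$$

The iterate $\mu^t$ depends only on $j_1,\dots,j_{t-1}$. Given these types, the bracket has mean $D(\mu^t)\le D^*$. ∎

**Lemma 3.** *We have $\mathbb E\sum_tc_t=\mathbb E\hat c$. For every $r\ge w$, we have $\mathbb EZ_r=\mathbb E\hat X_r$ and $\mathbb E\|Z_r-\hat X_r\|^2\le2r^2/w$.*

*Proof.* Let $\mathcal G$ be generated by $j_1,\dots,j_w$, which determine all the proxy plans. Given $\mathcal G$, the implemented pairs are independent. Let $\bar x^u_s=\mathbb E[x^u_s\mid j_1,\dots,j_{u-1}]$, the mean response to $\lambda_s(\mu^u)$.

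For $t\le w$ we have $\mathbb E[a_t\mid\mathcal G]=X^t_w/w$, and these terms sum to $\hat X_w$. For $t>w$ we have $\mathbb E[a_t\mid\mathcal G]=\frac1w\sum_u\bar x^u_t$. Hence, for $r\ge w$,

$$Z_r-\hat X_r=Q_r+\Delta_r,\qquad Q_r=Z_r-\mathbb E[Z_r\mid\mathcal G],\qquad\Delta_r=\frac1w\sum_{u\le w}\sum_{w<s\le r}(\bar x^u_s-x^u_s).\tag{4}$$

Given $\mathcal G$, the term $Q_r$ has mean zero and second moment at most $r\le r^2/w$. The term $\Delta_r$ is $\mathcal G$-measurable. It is an average of $w$ martingale differences, each with second moment at most $r^2$. The two terms are orthogonal, which proves the claims about $Z_r$. The same computation of means applies to the assignment costs. ∎

**Lemma 4.** *If $L_1=L_2=L_3=0$, the minimax regret is $\Omega(\Gamma(L))$.*

*Proof.* Write $\Gamma=\Gamma(L)$, and note that $\Gamma\le M$. We may assume $M>0$. Let $s$ be the first period with $M_{<s+1}\ge\Gamma/2$, so $s\ge4$. Since $M_{<s}<\Gamma/2$, we have $M/\sqrt s\ge\Gamma/2$. Also $M':=M-M_{<s}\ge M/2$. Hence $M'/\sqrt s\ge\Gamma/4$.

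The type in period $t$ is a sign $\zeta_t$ with mean $\pm\epsilon$ in world $\pm$, where now $\epsilon=1/\sqrt s$. The policy chooses a sign $u_t$ and consumes $(u_t,\zeta_t)/\sqrt2$ at no assignment cost. Put $\alpha=\Gamma/(16M_{<s+1})\le1/8$ and

$$U=\alpha\sum_{r\le s}L_r\sum_{t\le r}u_t,\qquad S=\sum_{r\ge s}L_r\sum_{t\le r}\zeta_t,\qquad F=\tfrac12|U-S|.$$

This $F$ is convex and satisfies (1). We can write $U=\sum_{t\le s}q_tu_t$, where the $q_t$ are nonnegative, nonincreasing, and sum to $\Gamma/16$. Whenever $\pm S\ge\Gamma/16$, regret equals $\frac12\sum_tq_t(1\mp u_t)$.

Let $n$ be the largest even integer not exceeding $s/2$, so $n\ge s/4$. Split $S=S_1+S_2$, where $S_1$ collects the terms with $t\le n$. Let $\mathcal E$ be the event $|\sum_{t\le n}\zeta_t|\le\sqrt s/8$. Under fair signs, $\mathcal E$ has probability $\Omega(1)$. On $\mathcal E$ we have $|S_1|\le M'/(8\sqrt s)$. Also on $\mathcal E$, the likelihood ratio of the first $n$ types in either world, relative to fair signs, is at least

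$$(1-\epsilon^2)^{n/2}(1-\epsilon)^{\sqrt s/8}\ge1/2.$$

In world $\pm$ we have $\pm\mathbb ES_2\ge M'/(2\sqrt s)$. The variable $Y=\pm(S_2-\mathbb ES_2)$ satisfies $\mathbb EY^4\le C(\mathbb EY^2)^2$, because $\epsilon\le1/2$. Hölder's inequality then gives

$$\mathbb P(Y>0)\ge\frac{(\mathbb E|Y|)^2}{4\,\mathbb EY^2}\ge\frac{(\mathbb EY^2)^2}{4\,\mathbb EY^4}=\Omega(1).$$

The event $Y>0$ is independent of the first $n$ types and decisions. Together with $\mathcal E$, it gives $\pm S\ge3M'/(8\sqrt s)\ge\Gamma/16$.

Writing $\mathbb E_0$ for expectation under fair signs, the two expected regrets therefore sum to at least

$$\Omega(1)\cdot\mathbb E_0\Big[\mathbf 1_{\mathcal E}\sum_{t\le n}q_t\big((1-u_t)+(1+u_t)\big)\Big]=\Omega(\Gamma).\qquad∎$$

*Proof of Theorem 1.* For $r<w$ we have $\|Z_r-\hat X_r\|\le2r$. By (1) and Lemma 3,

$$\mathbb E\Big[\sum_tc_t+F(Z)\Big]\le\mathbb E[\hat c+F(\hat X)]+2M_{<w}+\sqrt2\,M/\sqrt w.$$

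Apply Lemma 2, in which $\varepsilon_w\le M/\sqrt w$, and use $D^*\le\mathbb E[V^{\rm off}]$. The lower bound is Lemma 4. ∎

*Proof of Theorem 2.* (a) Let $G(X)=F(X)+F^*(\mu^*)-\langle\mu^*,X\rangle$. This function is nonnegative and smooth, so $|\nabla G|_*^2\le2G$. Consequently

$$G(X+V)\le2G(X)+|V|^2.$$

Put $\Lambda=\mathbb E[\hat c+\langle\mu^*,\hat X\rangle]-F^*(\mu^*)$. Every proxy assignment lies in its arrival's menu, so $\Lambda\ge D^*$. Lemma 2 says that $\Lambda+\mathbb EG(\hat X)\le D^*+\varepsilon_w$. In particular, $\mathbb EG(\hat X)\le\varepsilon_w$.

Let $Z'$ equal $\hat X$ before period $w$ and equal $Z$ from then on. Lemma 3 gives $\mathbb EZ'=\mathbb E\hat X$ and $\mathbb E|Z'-\hat X|^2\le2M/w$. Thus

$$\mathbb E\Big[\sum_tc_t+F(Z')\Big]=\Lambda+\mathbb EG(Z')\le D^*+2\varepsilon_w+2M/w.$$

Finally, $F(Z)\le F(Z')+2M_{<w}$ and $2\varepsilon_w\le M(1+\ln w)/w$.

(b) The stated norm is dual to $|X|^2=\sum_s\|X_s-X_{s-1}\|^2$. Now $F^*(\mu)<\infty$ implies $\sum_r\|\mu_r\|\le1$. So (3) and Lemma 2 hold with $M=T$.

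In (4), Doob's inequality gives $\mathbb E\max_r\|Q_r\|\le2\sqrt T$. Also

$$\mathbb E\max_r\|\Delta_r\|\le\sum_s\mathbb E\Big\|\frac1w\sum_u(\bar x^u_s-x^u_s)\Big\|\le\frac T{\sqrt w}.$$

Periods before $w$ contribute at most $2w$. Adding $\varepsilon_w\le T/\sqrt w$ and using $\sqrt T\le T/\sqrt w$ proves the claim. ∎

### 4.3. Consequences for Throughput Targets and Scheduled Supply

**Corollary 1.** *In Example 1 with any number $K\le T$ of equal epochs, Algorithm 1 has regret*

$$O\big(\sqrt m\,\ell K\min\{\sqrt{KT},T^{3/5}\}\big).$$

*If the penalties have $\ell$-Lipschitz derivatives, it has regret $O(\sqrt m\,\ell K\min\{K,T^{1/3}\}\log T)$. For $m=2$ and $K\ge C$, the first bound is optimal, and the second is optimal up to the logarithm.*

*Proof.* Here $M\le\sqrt m\,\ell KT$ and $M_{<w}\le\sqrt m\,\ell Kw^2/T$, while $M_{<T/K}=0$. In Theorem 1, take the better of $w=T/K$ and $w=\lceil T^{4/5}\rceil$. In Theorem 2(a), take the better of $w=T/K$ and $w=\lceil T^{2/3}\rceil$. Optimality is Proposition 2. ∎

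The $K^{5/2}$ of HTvR thus becomes $K^{3/2}$. For squared deviations and constant $K$, their $\sqrt T$ becomes $\log T$.

**Corollary 2.** *For each fixed $m\ge2$, the minimax regret in Example 2 is $\Theta(T^{2/3})$, with constants depending on $m$.*

*Proof.* Treat rewards as negative costs, and let $F(Z)=\sum_i\max_r(Z_{ri}-B_i(r))^+$. After rescaling by constants depending on $m$, Theorem 2(b) applies. Simulate Algorithm 1 with $w=\lceil T^{2/3}\rceil$, and follow it except when its choice is infeasible. In that case reject the job, and charge the rejection to a resource that blocks it.

Suppose the last rejection charged to resource $i$ occurs in period $r$. The actual consumption of $i$ then equals $B_i(r)$. The simulated consumption exceeds this by at least the number of rejections charged to $i$. So the lost reward is at most the value of $F$ on the simulated trajectory. Feasible hindsight solutions have $F=0$, which gives the upper bound. The lower bound is Proposition 1. ∎

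## 5. Extension to Nonstationary Arrivals and Nonconvex Costs

We now suppose that one historical sequence $\hat j_1,\dots,\hat j_T$, the *trace*, is available. We generalize the model in three ways.

**Costs.** The function $F$ satisfies (1) but need not be convex. We treat the assignment cost as one coordinate of the consumption vector, so the total cost is $F(Z)$.

**Menus.** The menu in period $t$ is a nonempty compact subset $A(j_t,Z_{t-1})$ of the unit ball. We assume that $A(j,y)$ and $A(j,y')$ are within Hausdorff distance $\frac\gamma T\|y-y'\|$. This allows, for example, costs and processing speeds that vary with congestion.

**Arrivals.** A sequence of types is *$\tau$-concentrated*, where $\tau\ge1$, if for all intervals $I$, all functions $f_t$ with $|f_t|\le1$, and all $x>0$,

$$\mathbb P\Big(\Big|\sum_{t\in I}\big(f_t(j_t)-\mathbb Ef_t(j_t)\big)\Big|>x\Big)\le2e^{-x^2/(2\tau|I|)}.$$

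Independent types with arbitrary distributions have $\tau=1$, by Hoeffding's inequality. For Markov chains, $\tau$ is of the order of the mixing time (Paulin 2015).

### 5.1. Algorithm Description

Define

$$\nu_r=\frac12\Big(\frac{L_r}W+\frac1T\Big),\qquad\langle e,e'\rangle_\nu=\sum_r\nu_r\langle e_r,e'_r\rangle,\qquad\theta_s(e)=\sum_{r\ge s}\nu_re_r.$$

The $\nu_r$ sum to one, so $\|\theta_s(e)\|\le\|e\|_\nu$.

> **Algorithm 2 (Re-solving with a historical proxy).** Input: a trajectory $\hat Z$ that is feasible for the trace.
>
> For $t=1,\dots,T$:
> 1. Consider the trajectories whose first increments are $b_1,\dots,b_{t-1}$ and whose increment in each period $s\ge t$ lies in $\operatorname{conv}A(\hat j_s,\hat Z_{s-1})$. Find the one, $Y$, closest to $\hat Z$ in $\|\cdot\|_\nu$. Put $e^{t-1}=Y-\hat Z$.
> 2. Choose $b_t\in A(j_t,\hat Z_{t-1})$ minimizing $\langle\theta_t(e^{t-1}),b_t\rangle$.
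> 3. Implement a point of $A(j_t,Z_{t-1})$ nearest to $b_t$.

Step 1 is a convex projection. Nonconvexity enters only through the offline choice of $\hat Z$.

### 5.2. Performance Guarantee and Analysis

Below, $C_\gamma$ denotes a constant depending only on $\gamma$.

**Theorem 3.** *Suppose the arrivals and the trace are both $\tau$-concentrated, and $j_t$ and $\hat j_t$ have the same distribution for every $t$. Let $\hat Z$ be optimal for the trace. Then Algorithm 2 satisfies*

$$\mathbb E[\mathrm{Reg}]\le C_\gamma W\sqrt{d\tau T}\,\log^{3/2}T.$$

The dependence on $T$ is optimal up to logarithms, even for known i.i.d. arrivals (Arlotto and Gurvich 2019).

The difficulty is that every decision depends on the whole trace, so the errors do not form a martingale. We therefore argue deterministically. For $z=(\lambda,y)$ with $\|\lambda\|\le2T$ and $\|y\|\le T$, define

$$h_t(z)=\min_{a\in A(j_t,y)}\langle\lambda,a\rangle,\qquad\rho(z,z')=\|\lambda-\lambda'\|+\frac\gamma T\|\lambda'\|\,\|y-y'\|.$$

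Then $|h_t(z)-h_t(z')|\le\rho(z,z')$. Define $\hat h_t$ in the same way from the trace. Call functions $\delta_1,\dots,\delta_T$ *$\kappa$-balanced* if, writing $\delta_I=\sum_{t\in I}\delta_t$,

$$|\delta_I(z)-\delta_I(z')|\le\kappa\sqrt{|I|}\,\big(\rho(z,z')+1/T\big)\quad\text{for all intervals }I\text{ and all }z,z'.\tag{5}$$

**Lemma 5.** *For a $\tau$-concentrated sequence, with probability at least $1-1/T$ the functions $h_t-\mathbb Eh_t$ are $\kappa_0$-balanced, where $\kappa_0=C\sqrt{d\tau\ln((2+\gamma)T)}$.*

*Proof.* Take a net of mesh $\varepsilon=1/(20(1+\gamma)T^2)$ in each argument of $z$, with at most $(C(1+\gamma)T^3)^{2d}$ points. For a fixed interval and a fixed pair of net points, (5) with constant $\kappa_0/4$ fails with probability at most $2e^{-\kappa_0^2/(32\tau)}$. Take a union bound.

Moving arbitrary $z,z'$ to the net changes the left side of (5) by at most $4T(1+2\gamma)\varepsilon\le1/T$. It changes $\rho$ by at most $(2+6\gamma)\varepsilon\le1/T$. The constant $\kappa_0$ absorbs both changes. ∎

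**Lemma 6.** *Suppose the functions $\delta_t=h_t-\hat h_t$ are $\kappa$-balanced, with $\kappa\ge1$. For every $\hat Z$ feasible for the trace, and any resolution of ties, Algorithm 2 satisfies*

$$\sum_rL_r\|Z_r-\hat Z_r\|\le C_\gamma W\kappa\sqrt T\log T.$$

*Proof.* Let $\mathcal Y_t$ be the set of trajectories considered after $b_1,\dots,b_t$ have been fixed. The set $\mathcal Y_T$ is a single trajectory, which defines $e^T$. Note that $e^0=0$. Put $E=\max_t\|e^t\|_\nu\le2T$.

*Step 1: the loss on an interval controls the change in the solution.* Define

$$\Psi_t(e)=\min_{Y\in\mathcal Y_t}\langle e,Y-\hat Z\rangle_\nu-\tfrac12\|e\|_\nu^2,\qquad v_t=\tfrac12\|e^t\|_\nu^2.$$

Since $e^t$ is the element of least norm in the convex set $\mathcal Y_t-\hat Z$,

$$\Psi_t(e^t)=v_t,\qquad\Psi_t(e)\le v_t-\tfrac12\|e-e^t\|_\nu^2.\tag{6}$$

Let $z_t(e)=(\theta_t(e),\hat Z_{t-1})$ and $\xi_t(e)=\delta_t(z_t(e))$, and write $\xi_J=\sum_{t\in J}\xi_t$. We have $\langle e,Y\rangle_\nu=\sum_s\langle\theta_s(e),Y_s-Y_{s-1}\rangle$. Therefore

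$$\Psi_t(e)-\Psi_{t-1}(e)=\langle\theta_t(e),b_t\rangle-\hat h_t(z_t(e))\ge\xi_t(e),\tag{7}$$

with equality at $e=e^{t-1}$, by the choice of $b_t$.

For $s<t$, define $R(s,t)=v_t-v_s-\xi_{(s,t]}(e^s)$. Sum (7) over $(s,t]$ at $e=e^s$ and apply (6). This gives

$$R(s,t)\ge\tfrac12\|e^t-e^s\|_\nu^2.\tag{8}$$

The equality case of (7) gives $R(t-1,t)=\Psi_t(e^t)-\Psi_t(e^{t-1})$. The function $\Psi_t-\Psi_{t-1}$ is $2$-Lipschitz in $\|\cdot\|_\nu$. So (6) for $\Psi_{t-1}$ yields

$$R(t-1,t)\le\max_x\,(2x-x^2/2)=2.$$

Finally, for $s<u<t$, the definition gives

$$R(s,t)=R(s,u)+R(u,t)+\xi_{(u,t]}(e^u)-\xi_{(u,t]}(e^s).\tag{9}$$

*Step 2: the cross term.* Let $J=(u,t]$ and $\|e\|_\nu\le E$. Summation by parts gives

$$\xi_J(e)=\delta_J(z_{u+1}(e))+\sum_{p=u+2}^t\big[\delta_{[p,t]}(z_p(e))-\delta_{[p,t]}(z_{p-1}(e))\big].$$

We have $\rho(z_p(e),z_{p-1}(e))\le\nu_{p-1}\|e_{p-1}\|+\gamma E/T$. Let $\nu(J)=\sum_{r\in J}\nu_r$. By Cauchy–Schwarz and $|J|/T\le2\nu(J)$, these distances sum to at most $(1+2\gamma)\sqrt{\nu(J)}\,E$. Applying (5) to every term, we find that for $\|e\|_\nu,\|e'\|_\nu\le E$,

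$$|\xi_J(e)-\xi_J(e')|\le\kappa\sqrt{|J|}\Big(\|e-e'\|_\nu+2(1+2\gamma)\sqrt{\nu(J)}\,E+3\Big).\tag{10}$$

*Step 3: dyadic summation.* Choose $n\ge1$ with $\|e^n\|_\nu=E$, and let $H=\lceil\log_2T\rceil$. For $0\le k\le H$, cut $(0,n]$ into consecutive blocks of length $2^k$, the last possibly shorter. Let $\mathcal R_k$ be the sum of $R$ over these blocks. Then $\mathcal R_0\le2T$. Since $e^0=0$ and $\xi_t(0)=0$, we also have $\mathcal R_H=E^2/2$.

Merge neighboring blocks using (9). Bound each cross term by (10), using (8) for the left block. Cauchy–Schwarz gives

$$\mathcal R_{k+1}\le\mathcal R_k+\kappa\sqrt{2T\mathcal R_k}+2(1+2\gamma)\kappa\sqrt T\,E+3\kappa T.$$

Let $\mathcal R=\max_k\mathcal R_k$, so that $E\le\sqrt{2\mathcal R}$. Summing over $k$,

$$\mathcal R\le2T+3H\kappa T+(3+4\gamma)H\kappa\sqrt{2T\mathcal R}.$$

It follows that $E\le C(1+\gamma)H\kappa\sqrt T$.

*Step 4: the implemented trajectory.* Let $Y=\hat Z+e^T$, which has increments $b_t$. The assumption on menus gives $\|a_t-b_t\|\le\frac\gamma T\|Z_{t-1}-\hat Z_{t-1}\|$. Since $1/T\le2\nu_s$,

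$$\|Z_t-Y_t\|\le2\gamma E+\frac\gamma T\sum_{s<t}\|Z_s-Y_s\|.$$

By Gronwall's inequality, $\|Z_t-Y_t\|\le2\gamma\exp(\gamma)E$. Also $L_r\le2W\nu_r$, so $\sum_rL_r\|Y_r-\hat Z_r\|\le2WE$. Adding the two bounds proves the lemma. ∎

*Proof of Theorem 3.* We have $\mathbb Eh_t=\mathbb E\hat h_t$. By Lemma 5, the functions $h_t-\hat h_t$ are $2\kappa_0$-balanced with probability at least $1-2/T$. On this event, Lemma 6 gives $F(Z)\le F(\hat Z)+\mathcal B$, where $\mathcal B=C_\gamma W\kappa_0\sqrt T\log T$.

Condition (5) is symmetric in the two sequences. We may therefore exchange their roles, and take the hindsight optimum for the actual arrivals as the input trajectory. Lemma 6 then produces a trajectory that is feasible for the trace and costs at most $V^{\rm off}+\mathcal B$. Hence $F(\hat Z)\le V^{\rm off}+\mathcal B$, and regret is at most $2\mathcal B$. Off the event, regret is at most $2WT$, which contributes $4W$ in expectation. ∎

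The same argument shows that, without a trace, nonconvexity and dependence do not raise the worst-case exponent of Proposition 2(c).

**Corollary 3.** *Suppose no trace is available, and the arrivals are $\tau$-concentrated with a common marginal distribution. Some policy, given $\tau$, has regret at most $C_\gamma W(d\tau)^{1/3}T^{2/3}\log T$.*

*Proof.* Act arbitrarily for $n$ periods, and repeat the first $n$ types periodically to form a trace. Any interval $I$ of this trace consists of at most $|I|/n$ full cycles and two partial ones. On the event of Lemma 5, the functions $h_t-\hat h_t$ are therefore $4\kappa_0\sqrt{T/n}$-balanced.

Let $\hat Z$ be the best trajectory for the trace among those that begin with the actions already taken. By the assumption on menus and Gronwall's inequality, this restriction costs at most $2\exp(\gamma)Wn$. The first $n$ actions are consistent with Algorithm 2, since $e^t=0$ for $t\le n$ and every choice is then a minimizer.

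The proof of Theorem 3 now bounds regret by $C_\gamma W(n+\kappa_0T\log T/\sqrt n)$. Take $n=\lceil(\kappa_0T\log T)^{2/3}\rceil$. If this exceeds $T$, the claim is trivial. ∎

## 6. Conclusion

The $\sqrt T$ rate of online allocation depends on the freedom to correct early decisions later. When consumption is assessed on a schedule, the minimax regret is $\Gamma(L)$. For a fixed total weight it can reach $T^{2/3}$, and it is $T^{3/5}$ when the weight is spread evenly. One historical sample path brings it back to $\tilde O(\sqrt T)$, under much weaker assumptions on arrivals and costs.

Three limitations remain. Our lower bound for equal epochs uses two different job sizes, so for unit sizes we prove only the upper bound of Corollary 1. For smooth costs, we match the upper bound only for equal epochs, and only up to a logarithm. Finally, we do not know whether the logarithms in Theorem 3 are necessary.

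## References

Agrawal S, Devanur NR (2015) Fast algorithms for online stochastic convex programming. *SODA*.

Agrawal S, Wang Z, Ye Y (2014) A dynamic near-optimal algorithm for online linear programming. *Operations Research* 62(4).

Arlotto A, Gurvich I (2019) Uniformly bounded regret in the multisecretary problem. *Stochastic Systems* 9(3).

Balseiro SR, Kumar R, Mirrokni V, Sivan B, Wang D (2023) Robust budget pacing with a single sample. arXiv:2302.02006.

Balseiro SR, Lu H, Mirrokni V (2021) Regularized online allocation problems: Fairness and beyond. *ICML*.

Cesa-Bianchi N, Conconi A, Gentile C (2004) On the generalization ability of on-line learning algorithms. *IEEE Transactions on Information Theory* 50(9).

Chen Y, Zhou Y, Mo B, Ying J, Ruan Y, Ye Z (2026) Online linear programming with replenishment. arXiv:2601.14629.

Devanur NR, Hayes TP (2009) The AdWords problem: Online keyword matching with budgeted bidders under random permutations. *EC*.

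Feng Y, Jiang J, Wang Y (2026) Non-stationary online resource allocation: Learning from a single sample. arXiv:2602.18114.

Ghuge R, Singla S, Wang Y (2025) Single-sample and robust online resource allocation. arXiv:2505.02963.

Hssaine C, Topaloglu H, van Ryzin G (2024) Online allocation of throughput-constrained resources using proxy assignments. arXiv:2412.12321.

Ma W, Cao Y, Tsang DHK, Xia D (2022) Optimal regularized online allocation by adaptive re-solving. arXiv:2209.00399.

Paulin D (2015) Concentration inequalities for Markov chains by Marton couplings and spectral methods. *Electronic Journal of Probability* 20.

Rakhlin A, Shamir O, Sridharan K (2012) Relax and randomize: From value to algorithms. *NeurIPS*.

Stradi FE, Castiglioni M, Marchesi A, Gatti N, Kroer C (2025) No-regret learning under adversarial resource constraints: A spending plan is all you need! arXiv:2506.13244.

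Xiao L (2010) Dual averaging methods for regularized stochastic learning and online optimization. *Journal of Machine Learning Research* 11.

Xu H, Shen O, Glynn P, Ye Y, Jaillet P (2026) A single-sample polylogarithmic regret bound for nonstationary online linear programming. arXiv:2603.14673.

Young LC (1936) An inequality of the Hölder type, connected with Stieltjes integration. *Acta Mathematica* 67.
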